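# A short proof of the Bhargava–Elkies–Shnidman theorem on 3-isogeny Selmer groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhargava, Elkies and Shnidman computed the average size of the 3-isogeny Selmer group of $y^2=x^3+k$ as $k$ runs over any acceptable set of integers. We give a short proof. Up to sign, a nonzero Selmer class is a cubic field $L$ with $k=m^2\operatorname{Disc}L$. We fix $m$, count the fields $L$, and sum over $m$. No integral models of Selmer elements have to be constructed. We also prove the required counting theorem, and we compute the local factors without Tate's algorithm.

## 1. Introduction

For $k\ne0$, the curve $E_k\colon y^2=x^3+k$ has the 3-isogeny
$$\phi\colon E_k\to E_{-27k},\qquad (x,y)\mapsto\Bigl(\frac{x^3+4k}{x^2},\ \frac{y(x^3-8k)}{x^3}\Bigr).$$
Let $\mathrm{Sel}(k)\subset H^1(\mathbb Q,E_k[\phi])$ be the group of classes that lie in the image of the Kummer map at every place. For $p\le\infty$ and $k\in\mathbb Q_p^\times$, put
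$$c_p(k)=\frac{|E_{-27k}(\mathbb Q_p)/\phi E_k(\mathbb Q_p)|}{|E_k[\phi](\mathbb Q_p)|}.$$

Choose a nonempty set of signs and, for each prime $p$, a nonempty open and closed subset $S_p$ of $\mathbb Z_p\setminus\{0\}$. Assume that $S_p\supset\mathbb Z_p\setminus p^2\mathbb Z_p$ for all large $p$. The set $S$ of integers that have an allowed sign and lie in every $S_p$ is called *acceptable*. This includes all the acceptable sets of [BES]. Averages are taken with $k$ ordered by $|k|$.

**Theorem 1** [BES, Theorem 1]. *The average of $|\mathrm{Sel}(k)|$ is $1+r$ over the negative integers and $1+r/3$ over the positive integers, where*
$$r=\frac{103\cdot229}{2\cdot3^2\cdot7^2\cdot13}\prod_{p\equiv5\ (6)}\frac{(1-p^{-1})(1+p^{-1}+\frac53p^{-2}+p^{-3}+\frac53p^{-4}+p^{-5})}{1-p^{-6}}.$$
*The same holds for sixth-power-free $k$.*

**Theorem 2** [BES, Theorem 2]. *The average of $|\mathrm{Sel}(k)|$ over an acceptable set $S$ is*
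$$1+\bar c_\infty\prod_p\frac{\int_{S_p}c_p(k)\,dk}{\int_{S_p}dk},$$
*where $\bar c_\infty$ is $\frac13$, $1$ or $\frac23$ according as the allowed signs are $+$, $-$ or both.*

### Previous work

Satgé [Sa] described these Selmer groups by cubic fields. Fouvry [Fo] combined this with the Davenport–Heilbronn theorem [DH] to show that their average size is bounded.

The exact average is due to [BES]. Their proof extends a composition law to Dedekind domains and uses it to represent each Selmer element by an integral binary cubic form whose discriminant is a fixed multiple of $k$. It then corrects for multiple representatives by a weight, which is shown to factor over the primes. It quotes Davenport's count [Da], the uniformity estimate of [BST], and the sieve and change-of-measure arguments of [BS]. The local factors come from Tate's algorithm.

The method was extended to abelian varieties over number fields in [BKLS] and [SW]. The proof in [SW] replaces the composition law by a classification of the integral local orbits, which it compares with the local Selmer conditions. All the proofs I know pass through such an integrality theorem.

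### What is new

The theorems are those of [BES]. The proof is new in three respects.

1. **There is no integrality theorem and there are no weights.** To a Selmer class we attach the maximal order of its cubic field, whose existence and uniqueness are automatic. Its discriminant is $k/m^2$. The sum over $m$ is dominated by $\sum m^{-2}$, and one substitution turns its Euler factors into $\int c_p$. Theorem 2 never requires knowing which classes are soluble when $p^2\mid k$, the case in which integrality is delicate.
2. **The local factors are found by hand.** Solubility means that a cubic field contains an element of trace $0$ and norm $1/(4k)$. This settles all $p\ne3$ at once, including $p=2$. One elementary integral settles $p=3$.
3. **The count needs no cusp analysis.** Our counting statement, Proposition 7, is an unweighted version of the one that [BES] take from the literature. We prove it in §5. There, one uniform bound and the bounded convergence theorem replace Davenport's lattice point lemma and the cutting off of the cusp.

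Grouping by the underlying cubic field is in the spirit of Datskovsky and Wright [DW]. In §5, the averaging is Bhargava's [Bh], and the two halves of the sieve follow ideas of Ekedahl [Ek] and of [DH, BST].

Besides textbook facts, we use only Hasse's bound and the Delone–Faddeev correspondence, which is stated in §3. We write $v$ or $v_p$ for the $p$-adic valuation. Volumes are Lebesgue measure over $\mathbb R$, and Haar measure with $\operatorname{vol}\mathbb Z_p=1$ over $\mathbb Q_p$.

## 2. Selmer classes and cubic fields

Let $F$ be a field of characteristic $0$ and let $k\in F^\times$. A *cubic algebra* is an étale $F$-algebra of degree 3, taken up to isomorphism. Equivalently, it is a three-element set with an action of $G_F=\operatorname{Gal}(\bar F/F)$.

**Lemma 3.** *There is a bijection, compatible with extension of $F$, between $H^1(F,E_k[\phi])/\pm1$ and the cubic algebras with discriminant in $kF^{\times2}$. The nonzero classes correspond to the fields. The Kummer class of $Q\in E_{-27k}(F)$ corresponds to the set $\phi^{-1}(Q)$.*

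*Proof.* The kernel $\{O,(0,\pm\sqrt k)\}$ is $\mathbb F_3$, with $G_F$ acting by the character $\chi$ of $F(\sqrt k)$. A cocycle $\xi$ defines an action $t\mapsto\chi(\sigma)t+\xi_\sigma$ on $\mathbb F_3$. The affine group of $\mathbb F_3$ is the symmetric group $\mathfrak S_3$, and the linear part is the sign. So cocycles are the same as homomorphisms $G_F\to\mathfrak S_3$ with sign $\chi$.

Conjugation by a translation adds a coboundary, and conjugation by $t\mapsto-t$ negates $\xi$. This gives the bijection. The class is zero exactly when the action has a fixed point, that is, when it is not transitive. The last assertion is the definition of the Kummer map. ∎

Call a cubic algebra *$k$-soluble* if it corresponds to a Kummer class. In particular, its discriminant then lies in $kF^{\times2}$. A non-field with such a discriminant is always $k$-soluble.

In the proof above, each algebra $A$ arises from $6/|\operatorname{Aut}A|$ cocycles, and each class contains $3/|E_k[\phi](F)|$ cocycles. Hence
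$$c_p(k)=\sum_{A/\mathbb Q_p\ \ k\text{-soluble}}\frac{2}{|\operatorname{Aut}A|}.\tag{1}$$
Over $\mathbb R$ there are no cubic fields, so the real place imposes no Selmer condition. Also $c_\infty(k)=2/n$, where $n=|\operatorname{Aut}\mathbb R^3|=6$ for $k>0$ and $n=|\operatorname{Aut}(\mathbb R\times\mathbb C)|=2$ for $k<0$.

**Lemma 4.** *A cubic field $A/F$ with discriminant in $kF^{\times2}$ is $k$-soluble if and only if it contains an element of trace $0$ and norm $1/(4k)$.*

*Proof.* The $x$-coordinates of the points above $Q=(x',y')$ are roots of
$$z^3-x'z^2+4k,\tag{2}$$
which has discriminant $16k(x'^3-27k)$.

Suppose $A$ corresponds to $\phi^{-1}(Q)$. Then $Q\neq O$, and the three points of the fibre are conjugate. They cannot all have the same $x$-coordinate, so $A$ is generated by a root $x$ of (2). The element $-1/x$ has trace $0$ and norm $1/(4k)$.

Conversely, let $\theta$ be such an element. Then $\theta\notin F$, and the minimal polynomial of $-1/\theta$ has the form (2) for some $x'\in F$. Its discriminant lies in $kF^{\times2}$, so $x'^3-27k=y'^2$ with $y'\in F$. The $x$-coordinate maps $\phi^{-1}(x',y')$ equivariantly to the three conjugate roots of (2), hence bijectively. So this fibre corresponds to $A$. ∎

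**Lemma 5.** *Let $p\ne3$. The $k$-soluble cubic fields over $\mathbb Q_p$ are exactly the following:*

- *the unramified field, if $3\mid v(4k)$ and $k$ is a square;*
- *the field $\mathbb Q_p(\sqrt[3]{4k})$, if $3\nmid v(4k)$ and $-3k$ is a square.*

*Proof.* A ramified cubic field is tame, so it is $\mathbb Q_p(\pi)$ with $\pi^3=q$ a uniformizer of $\mathbb Q_p$. Its discriminant is $-27q^2$. Its elements of trace $0$ are $s\pi+t\pi^2$, with norm $s^3q+t^3q^2$. The two terms have different valuations, and $1+p\mathbb Z_p$ consists of cubes. So the nonzero norms that occur form the set $q\mathbb Q_p^{\times3}\cup q^2\mathbb Q_p^{\times3}$.

The unramified cubic field has square discriminant, and its norms have valuation divisible by 3. Let $\nu(s,t)$ be the norm form on its integers of trace $0$. Modulo $p$ this form has no nontrivial zero, so it is irreducible and separable. For any unit $u$, the plane cubic $\nu(s,t)=uz^3$ is therefore smooth modulo $p$. It has an $\mathbb F_p$-point by Hasse's bound, necessarily with $z\neq0$, and the point lifts by Hensel's lemma. So every element of valuation divisible by 3 is the norm of an element of trace $0$.

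Now apply Lemma 4. ∎

## 3. Proof of Theorem 2

### Binary cubic forms

Let $V$ be the space of forms $f=(a,b,c,d)=ax^3+bx^2y+cxy^2+dy^3$, with discriminant
$$D(f)=b^2c^2-4ac^3-4b^3d-27a^2d^2+18abcd.$$
Let $\mathrm{GL}_2$ act by $(gf)(x,y)=f((x,y)g)/\det g$. Scalar matrices act by scalar multiplication, and $D(gf)=(\det g)^2D(f)$. Put $\Gamma=\mathrm{GL}_2(\mathbb Z)$.

**The Delone–Faddeev correspondence** (see [BST, §2]). *For $R=\mathbb Z$, $\mathbb Z_p$ or $\mathbb R$, the $\mathrm{GL}_2(R)$-orbits on $V(R)$ correspond bijectively to the isomorphism classes of commutative $R$-algebras that are free of rank 3. The correspondence respects discriminants and base change, and identifies stabilizers with automorphism groups. Over $\mathbb Z$, the forms irreducible over $\mathbb Q$ correspond to the orders in cubic fields.*

This is a computation with multiplication tables. The algebra of $f$ has a basis $1,\omega,\theta$ with $\omega\theta=-ad$, $\omega^2=-ac-b\omega+a\theta$ and $\theta^2=-bd-d\omega+c\theta$.

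**Lemma 6.** *The map $g\mapsto gf$, from matrix entries to coefficients, has constant Jacobian determinant $\pm D(f)$.*

*Proof.* Left multiplication by $h$ has determinant $(\det h)^2$ both on matrices and on $V$. So the Jacobian $J(f)$ does not depend on $g$. Right multiplication gives $J(hf)=(\det h)^2J(f)$. The complex forms with $D\ne0$ make up one orbit, so $J/D$ is constant. For $f=x^3+y^3$, the partial derivatives at $g=1$ are $2x^3-y^3$, $3xy^2$, $3x^2y$ and $2y^3-x^3$. Thus $J=\pm27$, while $D=-27$. ∎

Fix a sign $\epsilon$. As before, let $n=6$ if $\epsilon=+1$ and $n=2$ if $\epsilon=-1$. The following is proved in §5.

**Proposition 7.** *For each $p$, let $W_p\subset V(\mathbb Z_p)$ be open, closed and $\Gamma$-stable. Assume that for large $p$ it contains every $f$ with $p^2\nmid D(f)$. Let $N(W,X)$ be the number of $\Gamma$-orbits of irreducible $f\in V(\mathbb Z)$ that lie in every $W_p$ and satisfy $0<\epsilon D(f)\le X$. Then:*

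(a) *$N(W,X)\le CX$ for all $X>0$, with $C$ an absolute constant;*

(b) *$\operatorname{vol}W_p=1-O(p^{-2})$, and $\displaystyle\lim_{X\to\infty}\frac{N(W,X)}X=\frac{\zeta(2)}{2n}\prod_p\operatorname{vol}W_p$.*

### Step 1: exchanging the sums

For each of the finitely many cubic algebras $A/\mathbb Q_p$, choose a form $f_A\in V(\mathbb Z_p)$ corresponding to its maximal order, and put $D_A=D(f_A)$. Let $s_p(A,k)$ be $1$ if $k\in S_p$ and $A$ is $k$-soluble, and $0$ otherwise. This is locally constant in $k\in\mathbb Q_p^\times$, since solubility depends only on $k$ modulo sixth powers. For rational $m>0$, define
$$W_p(m)=\bigsqcup_A\bigl\{f\in\mathrm{GL}_2(\mathbb Z_p)f_A:\ s_p(A,m^2D(f))=1\bigr\}.$$
Each orbit here is compact, and is open by Lemma 6. So $W_p(m)$ is open, closed and $\Gamma$-stable.

By Lemma 3, a pair $\pm\xi$ of nonzero elements of $\mathrm{Sel}(k)$ is the same as a cubic field $L/\mathbb Q$ such that $k=m^2\operatorname{Disc}L$ for some rational $m>0$ and every $L\otimes\mathbb Q_p$ is $k$-soluble. Passing to the form of the maximal order of $L$ gives the exact identity
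$$\sum_{k\in S,\ 0<\epsilon k\le X}\bigl(|\mathrm{Sel}(k)|-1\bigr)=2\sum_{m\in\mathbb Q_{>0}}N\bigl(W(m),X/m^2\bigr)\tag{3}$$
for each allowed sign $\epsilon$.

### Step 2: passing to the limit

For $p\ge5$ we have $v(D_A)\le2$, with equality exactly when $A$ is a ramified field. We need two observations.

*The $m$ that contribute to (3) have a common denominator.* If $p\ge5$, $v(m)<0$ and $k=m^2D(f)$ lies in $\mathbb Z_p$, then $A$ is a ramified field and $k$ is a unit. By Lemma 5, $A$ is not $k$-soluble, so $W_p(m)$ is empty. For $p=2,3$, the condition $m^2D_A\in\mathbb Z_p$ already bounds $v(m)$ from below.

*Proposition 7 applies to each $W(m)$.* Let $p$ be large, so that $v(m)=0$, and suppose $p^2\nmid D(f)$. Then $f$ corresponds to the maximal order of some $A$, and $k=m^2D(f)$ lies in $S_p$. Either $A$ is not a field, or $A$ is the unramified field and $k$ is a unit square. In both cases $A$ is $k$-soluble, so $f\in W_p(m)$.

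After division by $X$, the terms of the sum over $m$ in (3) are at most $C/m^2$. This bound is summable by the first observation. By dominated convergence, (3) divided by $X$ tends to
$$\frac{\zeta(2)}n\sum_{m\in\mathbb Q_{>0}}m^{-2}\prod_p\operatorname{vol}W_p(m).\tag{4}$$

### Step 3: the Euler factors

On $\mathrm{GL}_2(\mathbb Z_p)$, the map $g\mapsto gf_A$ is $|\operatorname{Aut}A|$-to-one and has Jacobian $\pm D_A$. This group has volume $(1-p^{-1})(1-p^{-2})$, so the determinant carries its measure to $(1-p^{-2})\,du$ on $\mathbb Z_p^\times$. Therefore
$$\operatorname{vol}W_p(m)=(1-p^{-2})\sum_A\frac{|D_A|_p}{|\operatorname{Aut}A|}\int_{\mathbb Z_p^\times}s_p(A,m^2u^2D_A)\,du.$$
This depends only on $j=v(m)$; call it $\delta_p(j)$. Put $t=p^ju$, and then make the two-to-one substitution $k=t^2D_A$. Using (1), we get
$$\begin{aligned}
\sum_{j\in\mathbb Z}p^{-2j}\delta_p(j)
&=(1-p^{-2})\sum_A\frac1{|\operatorname{Aut}A|}\int_{\mathbb Q_p^\times}s_p(A,t^2D_A)\,|tD_A|_p\,dt\\
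&=\frac{1-p^{-2}}{|2|_p}\int_{\mathbb Q_p^\times}\sum_A\frac{2s_p(A,k)}{|\operatorname{Aut}A|}\,dk
=\frac{1-p^{-2}}{|2|_p}\int_{S_p}c_p(k)\,dk.
\end{aligned}$$

The sum in (4) is the product of these factors. Indeed, its part over the $m$ composed of primes $p\le P$ is the product of the factors at $p\le P$ times $\prod_{p>P}\delta_p(0)$, and the latter tends to 1 as $P\to\infty$. Since $\prod_p(1-p^{-2})/|2|_p=2/\zeta(2)$, the expression (4) equals
$$\frac2n\prod_p\int_{S_p}c_p(k)\,dk.\tag{5}$$

Finally, $S$ has density $\prod_p\operatorname{vol}S_p>0$ among the integers of each allowed sign. This follows from the Chinese remainder theorem, because at most $X/P$ positive integers up to $X$ are divisible by $p^2$ for some $p>P$. (Shrinking one $S_p$ shows also that $S$ is dense in $S_p$. So, up to the point $0$, our $S_p$ is the closure of $S$ used in [BES].)

Dividing (5) by this density and averaging over the allowed signs proves Theorem 2. ∎

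## 4. Proof of Theorem 1

Let $a_e$ be the mean of $c_p$ on $p^e\mathbb Z_p^\times$. Since $c_p(p^6k)=c_p(k)$, the factor at $p$ in Theorem 2 is
$$\frac{1-p^{-1}}{1-p^{-6}}\sum_{e=0}^5a_ep^{-e},\tag{6}$$
both for all $k$ and for sixth-power-free $k$.

### The primes $p\ne3$

By Lemmas 3 and 5, $c_p(k)=1$ if $3\mid v(4k)$. Otherwise the numerator of $c_p(k)$ is 3 or 1 according as $-3k$ is a square or not, and the denominator is 3 or 1 according as $k$ is a square or not. This gives three cases.

- If $p\equiv1\pmod3$, then $-3$ is a square, so $c_p=1$ and (6) equals 1.
- If $p\equiv5\pmod6$, then $a_2=a_4=\frac12(3+\frac13)=\frac53$, and the other $a_e$ are 1.
- If $p=2$, then $a_0=a_2=\frac14(3+\frac13+1+1)=\frac43$, and the other $a_e$ are 1. So (6) equals $229/189$.

### The prime $p=3$

Let $\Omega(k)$ be the volume of $E_k(\mathbb Q_3)$ for the invariant measure $|dx/2y|=|dy/3x^2|$. Differentiating the formula for $\phi$ shows that it pulls $dx/2y$ back to $dx/2y$. Hence, as in [BES, §4], the subgroup $\phi E_k(\mathbb Q_3)$ has volume $\Omega(k)/|E_k[\phi](\mathbb Q_3)|$. Together with the scaling $(x,y)\mapsto(9x,27y)$, this gives
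$$c_3(k)=\Omega(-27k)/\Omega(k),\qquad \Omega(3^6k)=3\,\Omega(k).\tag{7}$$
We compute $\Omega(k)$ for $k=3^eu$, with $u$ a unit and $0\le e\le5$.

A point with $v(y)\le0$ has $v(y)=-3j$ for some $j\ge0$. For given $j$, the number $9^jx$ runs over one residue class modulo 3, with two values of $y$ for each $x$. These points contribute $\sum_{j\ge0}\frac23\,3^{-j}=1$.

Now let $v(y)>0$. The valuations of $y^2$ and $x^3$ cannot be equal, since they would then be at least $6>e$. So the smaller of them is $e$.

- If $e=1$ or $5$, there are no such points.
- If $e=2$ or $4$, then $v(y)=e/2$ and $v(x)\ge e/2$. Each such $x$ gives two points if $u\equiv1\pmod3$, and none otherwise. The contribution is $2$ or $0$ respectively.
- If $e=3i$ with $i=0$ or $1$, then $v(x)=i$ and $y=3^{i+1}t$ with $t\in\mathbb Z_3$. The equation is $x^3=3^{3i}(3^{2-i}t^2-u)$, and the measure is $3^i\,dt$. Each $t$ gives one point if $3^{2-i}t^2-u\equiv\pm1\pmod9$, and none otherwise.

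This gives the second column below, and (7) gives the third. Each list runs over $u\equiv1,2,4,5,7,8\pmod9$, so replacing $u$ by $-u$ reverses it.

| $e$ | $\Omega(3^eu)$ | $c_3(3^eu)$ | $a_e$ |
|---|---|---|---|
| 0 | 2, 1, 1, 1, 1, 2 | 1, 1, 1, 3, 3, 1 | 5/3 |
| 1 | 1, 1, 1, 1, 1, 1 | 1, 3, 1, 3, 1, 3 | 2 |
| 2 | 3, 1, 3, 1, 3, 1 | 1/3, 1, 1/3, 1, 1/3, 1 | 2/3 |
| 3 | 2, 3, 3, 1, 1, 2 | 3, 1, 1, 3, 3, 3 | 7/3 |
| 4 | 3, 1, 3, 1, 3, 1 | 1, 3, 1, 3, 1, 3 | 2 |
| 5 | 1, 1, 1, 1, 1, 1 | 3, 9, 3, 9, 3, 9 | 6 |

So (6) equals $309/182$. Since
$$\frac{229}{189}\cdot\frac{309}{182}=\frac{103\cdot229}{2\cdot3^2\cdot7^2\cdot13},$$
Theorem 1 follows from Theorem 2. ∎

## 5. Proof of Proposition 7

Write $\|f\|$ for the largest absolute value of a coefficient of $f$, and put $X=T^4$.

### Averaging

Let $G=\{g\in\mathrm{GL}_2(\mathbb R):\det g=\pm1\}$, with the bi-invariant measure $\mu(U)=\operatorname{vol}((0,1]\cdot U)$. Modulo $\Gamma$, the columns of an invertible real matrix can be written as $w,w\tau\in\mathbb C$, with $\tau$ in the modular fundamental domain and $w$ taken up to sign. That domain has hyperbolic area $\pi/3$, so
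$$\mu(G/\Gamma)=\frac12\iint_{|w|^2\operatorname{Im}\tau\le1}|w|^2\,d^2w\,d^2\tau=\frac\pi4\cdot\frac\pi3=\frac{\zeta(2)}2.$$

Fix a real form $f_0$ with $D(f_0)=\epsilon$. Its stabilizer has order $n$. Every real form $f$ with $\epsilon D(f)>0$ is $thf_0$, with $t=|D(f)|^{1/4}$ and $h\in G$. Put
$$B=\{f:\ 0<\epsilon D(f)\le1,\ \ \|f\|^4\le2\|f_0\|^4|D(f)|\},\qquad U=\{g\in G: gf_0\in B\}.$$
The set $B$ is bounded, has positive volume, and has boundary of measure zero. The set $U$ is compact, being a finite cover of $B\cap\{D=\epsilon\}$. By Lemma 6, $\mu(U)=n\operatorname{vol}B$. For $f=thf_0$ and $g\in G$,
$$gf\in TB\iff t\le T\ \text{ and }\ gh\in U.\tag{8}$$

Thus $\mu\{g:gf\in TB\}$ equals $\mu(U)$ if $0<\epsilon D(f)\le T^4$, and $0$ otherwise. Sum this over orbit representatives $f$, and tile $G$ by translates of a fundamental domain for $\Gamma$. The result is
$$n\operatorname{vol}(B)\,N(W,T^4)=\int_{G/\Gamma}K(g,T)\,d\mu(g),\qquad K(g,T)=\sum_{f:\ gf\in TB}|\Gamma_f|.\tag{9}$$
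Here $f$ runs over the irreducible integral forms lying in every $W_p$. The stabilizer $\Gamma_f$ has order at most 3, and is trivial unless the cubic field of $f$ is cyclic.

### A uniform bound

*We have $K(g,T)\ll T^4$, uniformly in $g$, $T>0$ and $W$.*

Let $w_1,w_2$ be the rows of $g^{-1}$. Since $K(g\gamma,T)=K(g,T)$ for $\gamma\in\Gamma$, we may assume that they form a reduced lattice basis: $|w_1|\le|w_2|$ and $|w_1||w_2|\le2/\sqrt3$.

We have $f(x,y)=\pm(gf)(xw_1+yw_2)$. So if $gf\in TB$, the coefficient of $x^{3-i}y^i$ in $f$ has absolute value at most
$$M_i=C_0T|w_1|^{3-i}|w_2|^i,$$
where $C_0$ depends only on $B$. Note that $M_0\le M_1\le M_2\le M_3$. An irreducible form has $a\ne0$, so there are none unless $M_0\ge1$. In that case their number is at most
$$\prod_i(2M_i+1)\le81\prod_iM_i\ll T^4.$$
By (9), this proves (a).

### The sieve

Let $p\ge5$, and let $f\in V(\mathbb Z_p)$ satisfy $p^2\mid D(f)$. There are two possibilities.

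*Type I:* modulo $p$, the form $f$ is a scalar multiple, possibly zero, of the cube of a linear form. There are $p^2$ such residue classes. In each of them, $p$ divides $b^2-3ac$ and $bc-9ad$.

*Type II:* modulo $p$, the form $f$ has a double root and a simple root. Move the double root to $(1:0)$ by one of $p+1$ fixed elements of $\Gamma$. Then $p\mid a$, $p\mid b$ and $p\nmid c$. Since $D\equiv-4ac^3\pmod{p^2}$, we also have $p^2\mid a$.

These forms have total volume at most $p^{-2}+(p+1)p^{-3}$. This proves that $\operatorname{vol}W_p=1-O(p^{-2})$.

Now fix $g$, and let implied constants depend on it. We claim that
$$\lim_{T\to\infty}K(g,T)/T^4=\operatorname{vol}(B)\prod_p\operatorname{vol}W_p.\tag{10}$$
The conditions at the primes $p\le P$ are finitely many congruences. So the number of integral forms in the dilated region $Tg^{-1}B$ that satisfy them is
$$\Bigl(\operatorname{vol}(B)\prod_{p\le P}\operatorname{vol}W_p+o(1)\Bigr)T^4.$$

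A reducible form is never irreducible modulo $p$. A form defining a cyclic field has square discriminant, so modulo an odd $p$ it is never a linear form times an irreducible quadratic. As $p\to\infty$, these two excluded types occupy proportions of $V(\mathbb F_p)$ tending to $\frac13$ and $\frac12$. Using arbitrarily many primes, we see that reducible and cyclic forms number $o(T^4)$.

To prove (10), it now suffices to show that the region contains $O(T^4/P+T^3)$ irreducible forms of Type I or II at some prime $p>P\geq3$. We then let $T\to\infty$, followed by $P\to\infty$.

*Forms of Type I.* The region lies in a box $\|f\|\le H$ with $H\ll T$. A prime $p\le2H$ contributes $O(p^2(H/p)^4)$ forms, for a total of $O(T^4/P)$.

Consider the primes $p>2H$. There are $O(H^3)$ forms with $a\ne0$ and $b^2=3ac$. For the others, $0<|b^2-3ac|\le4H^2$, so $(a,b,c)$ determines $p$. Since $p\nmid9a$, the congruence $9ad\equiv bc\pmod p$ then determines $d$. So these primes contribute $O(T^3)$ in all.

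*Forms of Type II.* Up to $\Gamma$, we can write $f=(p^2a',pb',c,d)$ with $p\nmid c$. Then
$$f(x,y)=f'(px,y)/p,\qquad f'=(a',b',c,pd),\qquad D(f')=D(f)/p^2.$$
Thus $pf$ is the restriction of $f'$ to the index-$p$ sublattice of $\mathbb Z^2$ defined by a root of $f'$ modulo $p$. As $f'\not\equiv0\pmod p$, there are at most three such roots. So each orbit of $f'$ yields at most three orbits of $f$. By (a), applied with no local conditions, there are at most $3CT^4/p^2$ orbits of such $f$ with $0<\epsilon D(f)\le T^4$.

Each orbit meets $Tg^{-1}B$ in $O(1)$ points. Indeed, if $f$ and $\gamma f$ both lie there, then (8) puts $\gamma$ in the fixed compact set $g^{-1}UU^{-1}g$. Summing over $p>P$ gives $O(T^4/P)$, and (10) is proved.

### Conclusion

Divide (9) by $T^4$. The integrand is uniformly bounded, it converges pointwise by (10), and $\mu(G/\Gamma)=\zeta(2)/2$. The bounded convergence theorem gives (b). ∎

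## References

[Bh] M. Bhargava, The density of discriminants of quartic rings and fields, *Ann. of Math.* 162 (2005), 1031–1063.

[BES] M. Bhargava, N. Elkies and A. Shnidman, The average size of the 3-isogeny Selmer groups of elliptic curves $y^2=x^3+k$, *J. London Math. Soc.* 101 (2020), 299–327. Numbering follows arXiv:1610.05759.

[BKLS] M. Bhargava, Z. Klagsbrun, R. J. Lemke Oliver and A. Shnidman, 3-isogeny Selmer groups and ranks of abelian varieties in quadratic twist families over a number field, *Duke Math. J.* 168 (2019); arXiv:1709.09790.

[BS] M. Bhargava and A. Shankar, Binary quartic forms having bounded invariants, and the boundedness of the average rank of elliptic curves, *Ann. of Math.* 181 (2015), 191–242.

[BST] M. Bhargava, A. Shankar and J. Tsimerman, On the Davenport–Heilbronn theorems and second order terms, *Invent. Math.* 193 (2013), 439–499.

[Da] H. Davenport, On the class-number of binary cubic forms I, II, *J. London Math. Soc.* 26 (1951), 183–198.

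[DH] H. Davenport and H. Heilbronn, On the density of discriminants of cubic fields II, *Proc. Roy. Soc. London Ser. A* 322 (1971), 405–420.

[DW] B. Datskovsky and D. J. Wright, The adelic zeta function associated to the space of binary cubic forms II: Local theory, *J. Reine Angew. Math.* 367 (1986), 27–75.

[Ek] T. Ekedahl, An infinite version of the Chinese remainder theorem, *Comment. Math. Univ. St. Paul.* 40 (1991), 53–59.

[Fo] É. Fouvry, Sur le comportement en moyenne du rang des courbes $y^2=x^3+k$, *Séminaire de Théorie des Nombres, Paris, 1990–91*, Progr. Math. 108, Birkhäuser, 1993.

[Sa] P. Satgé, Groupes de Selmer et corps cubiques, *J. Number Theory* 23 (1986), 294–317.

[SW] A. Shnidman and A. Weiss, Ranks of abelian varieties in cyclotomic twist families, *Algebra Number Theory* 19 (2025), no. 1; arXiv:2107.06803.
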